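\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}

\title{Krein representations of subordinators by diffusions with continuous paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We solve the problem of It\^o and McKean for diffusions with continuous paths: a subordinator is the inverse local time of such a diffusion if and only if its L\'evy measure is infinite and has a completely monotone density. For diffusions reflected at the origin this condition is not enough. In that case we give a necessary and sufficient condition, and integral tests for the continuity of the paths and for the existence of a speed density.
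\end{abstract}

\section{Introduction}
{\bf (1.a)} Consider a recurrent regular diffusion on an interval which contains $0$, as an inner point or as an endpoint. Its inverse local time at $0$ is a subordinator with a completely monotone L\'evy density. It\^o and McKean \cite[Sections 6.1--6.2, p.~217]{IMK} asked which L\'evy measures arise in this way.

Knight \cite{K} and Kotani--Watanabe \cite{KW} answered the question for a larger class of processes, the gap diffusions. These may jump, and they include birth and death chains. By Krein's theory of strings, every completely monotone L\'evy density is then obtained. But Krein's theorem does not say when the paths are continuous, so for diffusions proper this is a partial solution (see also \cite{Ba}). In this paper, a \emph{diffusion} is always regular and has continuous paths.

\vspace{.3cm}\noindent
{\bf (1.b)} Our main result answers the question for diffusions:
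\begin{quote}
\emph{A subordinator is the inverse local time of a diffusion if and only if its L\'evy measure is infinite and has a completely monotone density.}
\end{quote}
The diffusion may be taken to be a continuous local martingale on $\R$. It may also be taken without sticky points, except for the one which a drift forces at $0$.

\vspace{.3cm}\noindent
{\bf (1.c)} The proof uses both sides of the origin. The L\'evy measure is a mixture of exponential laws, and the mixing measure can be shared in any way between positive and negative excursions. If one side receives a measure of bounded support, it carries a birth and death chain. By transferring to that side some very short excursions, we can create a new state at any prescribed place, or split an old one, while hardly changing the L\'evy measure of either side. Baire's theorem then shows that a generic sharing gives continuous paths on both sides at once.

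\vspace{.3cm}\noindent
{\bf (1.d)} For diffusions on $\R_+$ reflected at $0$ there is no such freedom, since the string is unique. Donati-Martin and Yor \cite{DY1,DY2} computed it for the tempered stable subordinators, the Gamma process and some further examples, and deduced representations by Brownian additive functionals. When the string cannot be computed, one would still like to read its regularity from the subordinator; a question of this kind is raised in \cite{KM}. We give a necessary and sufficient condition for continuity of the paths, and an integral test which is much easier to apply. A second test gives a representation $\int_0^{\tau^*_l}h(B_u)\,du$ with a function $h$. Both tests cover the two-parameter family of \cite{DY1}.

\vspace{.3cm}\noindent
{\bf (1.e)} Section 2 states the results on continuity, and Section 3 proves them. Section 4 deals with Brownian representations. Section 5 contains a counterexample close to the Gamma process, a characterization of the functions $p_t(0,0)$, and the case of killed subordinators.

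\vspace{.3cm}\noindent
{\bf (1.f)} Several ideas are borrowed. Section 3 rests on the formulas of Stieltjes and on Kasahara's continuity theorem \cite{Ka}. Category arguments are familiar in spectral theory \cite{Si}. Theorem \ref{exact} adapts the proof of de Branges' ordering theorem, and is close to his description of the spaces in which multiplication by $z$ is not densely defined \cite{dB}. The use of the argument of a diagonal Green function is as in \cite{GS}. Inequality \eqref{sumrule} is a form of the Szeg\H{o} sum rule of Bessonov and Denisov \cite{BD}. Bessonov \cite{Be} obtained absolute continuity, and more, for spectral measures which sample a Paley--Wiener space.

\vspace{.3cm}\noindent
{\bf (1.g)} Two limitations should be noted. The diffusion in {\bf (1.b)} is not given by a closed formula, and its speed measure is sometimes necessarily singular. The integral tests in {\bf (1.d)} are sufficient conditions only.

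\section{Krein's correspondence and main representation results}
{\bf (2.1)} Let $(S_l;\,l\ge0)$ be a subordinator with drift $d$ and L\'evy measure $\nu$. There is no killing until Section \ref{killed}. The measure $\nu$ has a completely monotone density exactly when
$$\nu(dy)=\Big(\int_{(0,\infty)}se^{-sy}\rho(ds)\Big)dy,\qquad \int\frac{\rho(ds)}{1+s}<\infty .$$
Then $\nu$ and $\rho$ have the same total mass, and the Laplace exponent of $S$ is
\begin{equation}\label{Phi}
\Phi(\lambda)=d\lambda+\int_{(0,\infty)}\frac{\lambda}{\lambda+s}\,\rho(ds).
\end{equation}
A \emph{string} is a Radon measure $m$ on $[0,\infty)$. Let $\varphi_\lambda,\psi_\lambda$ solve
\begin{align*}
\varphi_\lambda(x)&=1+\lambda\int_{[0,x]}(x-y)\varphi_\lambda(y)\,m(dy),\\
\psi_\lambda(x)&=x+\lambda\int_{[0,x]}(x-y)\psi_\lambda(y)\,m(dy),
\end{align*}
and put $\Phi_m(\lambda)=\lim_{x\to\infty}\varphi_\lambda(x)/\psi_\lambda(x)$ for $\lambda>0$. We use the following classical facts \cite{KK,DM,Ka,KW}.
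\begin{itemize}
\item[(K1)] The map $m\mapsto\Phi_m$ is a bijection from strings onto the functions \eqref{Phi}. One has $d=m(\{0\})$, and the total mass of $\rho$ is $1/\inf\supp(m|_{(0,\infty)})$.
\item[(K2)] If $\Phi_{m_k}\to\Phi_m$ pointwise on $(0,\infty)$, then $m_k\to m$ vaguely.
\end{itemize}
Let $B$ be a Brownian motion from $0$. Normalize its local times by $\int_0^tg(B_u)du=2\int g(x)L^x_t\,dx$, and let $\tau^*$ be the inverse of $L^0$. A Radon measure $M$ on $\R$ can be written
\begin{equation}\label{M}
M=d\,\delta_0+m_++\check m_-,
\end{equation}
where $m_\pm$ are strings without atom at $0$ and $\check m_-$ is the mirror image of $m_-$. Put $A_t=\int L_t^x\,M(dx)$.
\begin{itemize}
\item[(K3)] The process $(A_{\tau^*_l};\,l\ge0)$ is a subordinator with exponent $d\lambda+\Phi_{m_+}+\Phi_{m_-}$.
\end{itemize}
The recurrent diffusions in natural scale are the time changes of $B$ by the inverse of $A$, for those $M$ whose support is a nondegenerate interval \cite{IMK}. If this interval contains $0$, then $A_{\tau^*}$ is the inverse local time at $0$. The atoms of the speed measure $M$ are the sticky points.

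\vspace{.3cm}\noindent
{\bf (2.2)} Here is our answer to the problem of It\^o and McKean.

\begin{theo}\label{main}
For a subordinator $S$, the following are equivalent.
\begin{itemize}
\item[a)] $S$ has the law of the inverse local time at $0$ of a recurrent diffusion.
\item[b)] The L\'evy measure of $S$ is infinite and has a completely monotone density.
\item[c)] $S$ has the law of the inverse local time at $0$ of a recurrent diffusion on $\R$, in natural scale, whose speed measure has no atom except $d\,\delta_0$.
\end{itemize}
\end{theo}

In fact most representations of $S$ by gap diffusions are of this kind. Let
$${\cal K}=\{f\in L^\infty(\rho):\ 0\le f\le1\}$$
with the weak-$*$ topology, in which it is compact and metrizable. For $f\in{\cal K}$, let $m_f$ be the string which corresponds to zero drift and to the measure $f\rho$. By (K1) and (K3), the measures \eqref{M} which represent $S$ are exactly those with $m_+=m_f$ and $m_-=m_{1-f}$ for some $f\in{\cal K}$.

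\begin{theo}\label{generic}
Suppose that $\rho$ is infinite. For all $f$ in a dense $G_\delta$ subset of ${\cal K}$, both $m_f$ and $m_{1-f}$ have support $[0,\infty)$ and have no atom.
\end{theo}

\noindent
{\bf (2.3)} We turn to the reflecting case $m_-=0$. Let $\Phi$ be given by \eqref{Phi} with $\rho\ne0$, and let $m$ be its string. A \emph{gap} is a bounded component of $(0,\infty)\setminus\supp m$. Thus $S$ is the inverse local time of a diffusion reflected at $0$ if and only if $m$ has no gap.

By a \emph{product} we mean an entire function $F(z)=\prod_n(1-z/s_n)$, where the $s_n$ are distinct positive numbers with $\sum1/s_n<\infty$. There may be finitely many factors, or none.

\begin{theo}\label{exact}
The string $m$ has no gap if and only if every product $F\in L^2(\rho)$ belongs to the closed linear span, in $L^2(\rho)$, of the functions $F(s)/(s-s_n)$.
\end{theo}

In particular, the property is unchanged when $\rho$ is multiplied by a function bounded away from $0$ and $\infty$.

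A more practical test uses the argument of $\Phi$. Recall that a complete Bernstein function is the sum of a function \eqref{Phi} and a nonnegative constant. If $G\ne0$ is one, then so is $\lambda/G(\lambda)$, and
\begin{equation}\label{exp}
\log\frac{G(\lambda)}{G(1)}=\int_0^\infty\xi_G(s)k_\lambda(s)\,ds,\qquad k_\lambda(s)=\frac1{1+s}-\frac1{\lambda+s}.
\end{equation}
Here $\xi_G(s)=\frac1\pi\arg G(-s+i0)\in[0,1]$ is the \emph{phase} of $G$; see \cite[Chapters 6, 7]{SSV}. We write
$$\xi=\xi_\Phi,\qquad\eta=\min(\xi,1-\xi).$$
Let ${\cal E}$ be the class of unions of intervals $E\subset(0,\infty)$ which have $O(\sqrt s)$ endpoints in $[0,s]$ as $s\to\infty$.

\begin{theo}\label{test}
Suppose that
\begin{equation}\label{div}
\int_0^\infty\frac{\eta(s)}{1+s}\,ds=\infty,
\end{equation}
or, more generally, that
\begin{equation}\label{divE}
\int_0^\infty\frac{|\xi(s)-1_E(s)|}{1+s}\,ds=\infty\qquad\mbox{for every }E\in{\cal E}.
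\end{equation}
Then $m$ has support $[0,\infty)$ and has no atom.
\end{theo}

Condition \eqref{divE} also applies to some discrete $\rho$. It holds for $\Gamma(\lambda+\alpha)/\Gamma(\lambda)$, $0<\alpha<1$, whose phase is the indicator of $\bigcup_{n\ge0}(n,n+\alpha)$.

Let $w$ be the density of the absolutely continuous part of $\rho$. Under mild assumptions, the reflecting problem has the same answer as the general one.

\begin{cor}\label{regular}
Let $d=0$, and assume one of the following.
\begin{itemize}
\item[a)] For some $c<1$, $\xi(s)\le c$ for almost all large $s$.
\item[b)] For some $c>0$ and all large $y$, $w\ge c\,\rho([y,2y))/y$ a.e.\ on $[y,2y)$.
\end{itemize}
Then $S$ is the inverse local time of a diffusion reflected at $0$ if and only if $\nu$ is infinite.
\end{cor}

Assumption a) holds for $\Psi(\lambda)^\alpha$ and $\Psi(\lambda^\alpha)$ whenever $0<\alpha<1$ and $\Psi\neq0$ is of the form \eqref{Phi}. Assumption b) holds whenever $\rho$ has a regularly varying density.

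\section{Moments, products and phases}
We now prove the statements of Section 2.

\vspace{.3cm}\noindent
{\bf (3.1)} Let ${\cal K}_0$ be the set of $f\in{\cal K}$ which vanish outside a bounded set. It is dense, since $f1_{(0,R]}\to f$ as $R\to\infty$. For $f\in{\cal K}_0$, the string $m_f$ is given by the formulas of Stieltjes \cite{KK,DM}, which we recall. Put $c_j=\int s^jf\,d\rho$, $D_{-2}=D_{-1}=1$, and
$$D_{2n}=\det(c_{i+j})_{0\le i,j\le n},\qquad D_{2n+1}=\det(c_{i+j+1})_{0\le i,j\le n}.$$
Then, with $x_{-1}=0$,
\begin{equation}\label{Stieltjes}
m_f=\sum_{n\ge0}a_{2n+1}\,\delta_{x_n},\qquad x_n-x_{n-1}=a_{2n},\qquad a_j=\frac{D_{j-1}^2}{D_{j-2}D_j}.
\end{equation}
If $f\rho$ consists of exactly $N\ge0$ atoms, then $D_j>0$ for $j<2N$ and $D_{2N}=0$. In this case $a_{2N}=x_N=\infty$, and the sum has $N$ terms. Otherwise all the $D_j$ are positive, and $x_n\to\infty$. Indeed $a_{2n}=p_n(0)^2$, where the $p_n$ are the orthonormal polynomials of $f\rho$, and $\sum p_n(0)^2=\infty$ because $f\rho$ has bounded support and no atom at $0$ \cite[Chapter 2]{Ak}.

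The next lemma is the only place where the infinite mass of $\rho$ is used.

\begin{lem}\label{insert}
Let $\rho$ be infinite and $f\in{\cal K}_0$. Let $j\ge0$ satisfy $D_{j-1}(f)>0$, and let $0<b<a_j(f)$. There are $f_k\in{\cal K}_0$ such that
$$f_k\to f,\qquad a_i(f_k)\to a_i(f)\quad(i<j),\qquad a_j(f_k)\to b.$$
\end{lem}
{\bf Proof:} Put $t=(1/b-1/a_j)(D_{j-1}/D_{j-2})^2>0$, all quantities being those of $f$. Let $k\ge1$ be so large that $f=0$ on $(k,\infty)$. Since $\int_{(k,\infty)}s^jd\rho=\infty$, there are $k'>k$ and $\theta\in(0,1]$ such that $g_k=\theta1_{(k,k']}$ satisfies
$$\int s^jg_k\,d\rho=t.$$
Then $f_k=f+g_k$ lies in ${\cal K}_0$ and tends to $f$. For $i<j$ we have $\int s^ig_k\,d\rho\le t/k$. Hence $c_i(f_k)\to c_i(f)$ for $i<j$, while $c_j(f_k)=c_j(f)+t$.

The determinant $D_i$ depends only on $c_0,\dots,c_i$. The moment $c_j$ occurs in $D_j$ only in the lower right corner, with cofactor $D_{j-2}$. So $D_i(f_k)\to D_i(f)>0$ for $i<j$, and $D_j(f_k)\to D_j(f)+tD_{j-2}(f)>0$. Formula \eqref{Stieltjes} gives the result. $\Box$

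\vspace{.3cm}\noindent
{\bf (3.2) Proof of Theorems \ref{main} and \ref{generic}}\\
The function $s\mapsto\lambda/(\lambda+s)$ is in $L^1(\rho)$. By (K2), the map $f\mapsto m_f$ is therefore vaguely continuous on ${\cal K}$.

\medskip\noindent
1) \emph{Filling the gaps.} Let $I\subset(0,\infty)$ be a nonempty bounded open interval, and
$${\cal G}_I=\{f\in{\cal K}:\ m_f(I)=0\}.$$
This set is closed. Suppose that its interior is not empty; then the interior contains some $f\in{\cal K}_0$. By {\bf (3.1)}, $I\subset(x_{n-1},x_n)$ for some $n\ge0$, where $x_n$ may be infinite. Choose $y\in I$ and apply Lemma \ref{insert} with $j=2n$ and $b=y-x_{n-1}$. We obtain $f_k\to f$ with $x_n(f_k)\to y$. So $m_{f_k}$ has an atom in $I$ for large $k$, a contradiction. Thus ${\cal G}_I$ is nowhere dense.

\medskip\noindent
2) \emph{Breaking the atoms.} Let $I'\subset I$ be a compact interval and let $\gamma>0$. Put
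$${\cal A}_{I,I',\gamma}=\{f\in{\cal K}:\ m_f(I)\le3\gamma,\ \ m_f(\{x\})\ge2\gamma\mbox{ for some }x\in I'\}.$$
Both conditions pass to vague limits, so this set is closed. Suppose that its interior contains some $f\in{\cal K}_0$. Then $x_n\in I'$ and $a_{2n+1}\ge2\gamma$ for some $n$. Apply Lemma \ref{insert} with $j=2n+1$ and $b=3\gamma/2$. For large $k$, the string $m_{f_k}$ has an atom in $I$ with mass strictly between $\gamma$ and $2\gamma$. As $f_k\in{\cal A}_{I,I',\gamma}$, it has a second atom in $I$, of mass at least $2\gamma$. Hence $m_{f_k}(I)>3\gamma$, a contradiction. Thus ${\cal A}_{I,I',\gamma}$ is nowhere dense.

\medskip\noindent
3) Remove from ${\cal K}$ all these sets for which $\gamma$ and the endpoints of $I,I'$ are rational. By Baire's theorem, what remains is a dense $G_\delta$ set ${\cal D}$. If $f\in{\cal D}$, then $m_f$ has support $[0,\infty)$. It has no atom at $0$, by (K1). It has no atom at any $x>0$ either: otherwise we could take a rational $\gamma$ with $2\gamma\le m_f(\{x\})<3\gamma$, and small intervals around $x$, to get $f\in{\cal A}_{I,I',\gamma}$.

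The map $f\mapsto1-f$ is a homeomorphism of ${\cal K}$, so ${\cal D}\cap(1-{\cal D})$ is also a dense $G_\delta$ set. This proves Theorem \ref{generic}.

\medskip\noindent
4) For $f$ in this set, $M=d\,\delta_0+m_f+\check m_{1-f}$ has support $\R$ and represents $S$. So b) implies c) in Theorem \ref{main}, and c) clearly implies a). Under a), the exponent of $S$ has the form \eqref{Phi} by (K3). The support of $M$ is a nondegenerate interval containing $0$, so $0$ lies in the support of $m_+$ or of $m_-$. By (K1), $\rho$ is infinite, which is b). $\Box$

\vspace{.3cm}\noindent
{\bf (3.3) Proof of Theorem \ref{exact}}\\
1) Let $\ell=m([0,\infty))$. The dual string $m^*$ is the image of Lebesgue measure under $x\mapsto m([0,x])$, restricted to $[0,\ell)$. Its atoms correspond to the gaps of $m$. Put
$$Vu(x)=\int(x-y)_+u(y)\,m^*(dy),\qquad V^*u(y)=\int(x-y)_+u(x)\,m^*(dx),$$
and let $e_z$ solve $(1+zV)e_z=1$. The spectral measure of the dual string is $\rho$ \cite{KK,DM,KW}. This means that the transform
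$$\hat u(z)=\int u\,e_z\,dm^*,$$
defined for $u$ with compact support in $[0,\ell)$, extends to a unitary map from $L^2(m^*)$ onto $L^2(\rho)$. For such $u$, $\hat u$ is entire of order at most $1/2$. For each $y<\ell$, the function $z\mapsto e_z(y)$ is a product.

For an entire function $G$, write $R_zG(s)=(G(s)-G(z))/(s-z)$. We have $(1+zV)(e_s-e_z)=(z-s)Ve_s$, and $V$ is a Volterra operator on $[0,a]$ for $a<\ell$. So if $h$ vanishes outside $[0,a]$, then
\begin{equation}\label{quot}
R_z\hat h\ \mbox{ is the transform of }\ -V^*(1+zV^*)^{-1}h,
\end{equation}
and the latter function vanishes on $[a,\ell)$.

Suppose that $m^*$ has an atom at $y$. The product $F(z)=e_z(y)$ is the transform of $1_{\{y\}}/m^*(\{y\})$, so it is a nonzero element of $L^2(\rho)$. By \eqref{quot}, it is orthogonal to each $R_{s_n}F=F/(s-s_n)$. This proves one implication.

\medskip\noindent
2) Suppose now that $m^*$ has no atom, but that some product $F\in L^2(\rho)$ is not in the closed span of the $F/(s-s_n)$. Choose a real $v\in L^2(\rho)$ orthogonal to these functions, with $\int Fv\,d\rho\ne0$. By (K1), $\rho$ is infinite. So $F\not\equiv1$, and $F$ has a zero $s_1$.

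Write $C[g](z)=\int g(s)(s-z)^{-1}\rho(ds)$. For $g\in L^2(\rho)$, and $G\in L^2(\rho)$ entire of zero exponential type, put
$$T(G,g)(z)=\int R_zG\cdot g\,d\rho .$$
Off the real axis, $T(G,g)=C[Gg]-G\,C[g]$. The function $T(G,g)$ is entire of zero type. Indeed, separating $|s-z|\le1$ from $|s-z|>1$ shows that the norm of $R_zG$ in $L^2(\rho)$ is at most a constant times $(1+|z|)(1+\max_{|\zeta|\le|z|+2}|G(\zeta)|)$.

The function $T(F,v)$ vanishes at each $s_n$, so $T(F,v)/F$ is entire of zero type. It equals $C[Fv]/F-C[v]$, which tends to $0$ along the imaginary axis, because $|F|\ge1$ there. A function of zero type which is bounded on a line is constant. Hence
\begin{equation}\label{TFv}
T(F,v)\equiv0.
\end{equation}

\noindent
3) We need the following remark: \emph{if $Vu$ is $m^*$-a.e.\ affine on an interval, then $u=0$ $m^*$-a.e.\ on that interval.} Indeed, $Vu$ is $C^1$, with derivative $\int_0^xu\,dm^*$. The support of the restriction of $m^*$ to the interval has no isolated point, so this derivative is constant on it. Thus the integral of $u$ between any two points of that support is zero.

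Write $F=\hat u_1$ and $v=\hat u_2$. Since $\int u_1u_2\,dm^*\ne0$ and $m^*$ has no atom, there are $a<b<\ell$ such that $u_2$ is not a.e.\ zero on $[0,a]$ and $u_1$ is not a.e.\ zero on $[a,b]$.

Let $h=1_{[0,a]}Vu_2$ and $Q=T(\hat h,v)$. By the remark and \eqref{quot},
$$Q(0)=-\int h\,Vu_2\,dm^*=-\|h\|^2\ne0.$$
Let $k$ be the component of $Vu_1$ orthogonal to the affine functions in $L^2([a,b],m^*)$, extended by zero. By the remark, $k\ne0$. The function $V^*k$ vanishes outside $[a,b]$. Since $\hat k(0)=0$, \eqref{quot} gives $\hat k=-s\,\widehat{V^*k}$. Let $g=k+s_1V^*k$ and $P=T(F,\hat g)$. Then $\hat g=-(s-s_1)\widehat{V^*k}$, and so
$$P(s_1)=-\int F\,\widehat{V^*k}\,d\rho=-\int k\,Vu_1\,dm^*=-\|k\|^2\ne0.$$

\noindent
4) As $g$ vanishes outside $[a,b]$, \eqref{quot} gives $T(\hat h,\hat g)\equiv0$. Together with \eqref{TFv}, this yields
$$(C[F\hat g]-P)\,(C[\hat hv]-Q)=F\,C[\hat g]\cdot\hat h\,C[v]=C[Fv]\,C[\hat h\hat g].$$
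The four functions $F\hat g$, $\hat hv$, $Fv$, $\hat h\hat g$ are in $L^1(\rho)$. It follows that
$$\min(|P(z)|,|Q(z)|)\le \mbox{const}/|\im z|.$$
By de Branges' lemma \cite[Lemma 8]{dB}, if two entire functions of zero exponential type satisfy such a bound, then one of them vanishes identically. This contradicts 3). $\Box$

\vspace{.3cm}\noindent
{\bf (3.4) Proof of Theorem \ref{test}}\\
Fix $x>0$. Let $\Phi_x$ be the exponent of the string $m|_{[x,\infty)}$, translated to the origin. Write $\varphi,\psi,\varphi',\psi'$ for the values and left derivatives at $x$ of $\varphi_\lambda,\psi_\lambda$. These are real entire functions of $\lambda$, bounded by $Ce^{C\sqrt{|\lambda|}}$, and $\varphi\psi'-\varphi'\psi=1$. Continuing the two solutions beyond $x$ gives
\begin{equation}\label{Mobius}
\Phi=\frac{\varphi'+\varphi\,\Phi_x}{\psi'+\psi\,\Phi_x}.
\end{equation}
The ratios $\varphi/\psi$, $\varphi'/\psi'$, $\psi'/\psi$, $\varphi'/\varphi$ are complete Bernstein functions. They are the exponents of $m|_{[0,x)}$ and of its mirror image, with the far end tied or free \cite{KK}. They are meromorphic, so by Jensen's formula each nonzero one has phase $1_E$ for some $E\in{\cal E}$.

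Condition \eqref{div} implies \eqref{divE}, because $|\xi-1_E|\ge\eta$. For $\lambda\ge1$ put
$$J_E(\lambda)=\int_0^\infty|\xi-1_E|\,k_\lambda\,ds\ \ge\ J(\lambda)=\int_0^\infty\eta\,k_\lambda\,ds.$$

\begin{lem}\label{tail}
Assume \eqref{divE}. For each $x>0$ there are $E,E'\in{\cal E}$ and $c(x)\in(0,\infty)$, with $c$ a Borel function, such that
$$\frac{\lambda}{\Phi_x(\lambda)}\ge c(x)\,e^{J_E(\lambda)/2},\qquad\Phi_x(\lambda)\ge c(x)\,e^{J_{E'}(\lambda)/2}\qquad(\lambda\ge1).$$
\end{lem}
{\bf Proof:} Taking $E=\emptyset$ in \eqref{divE} shows that $\Phi$ is unbounded. Hence $m([0,x))>0$ and $\varphi'\not\equiv0$. Also $\Phi_x\not\equiv0$, since otherwise $\Phi=\varphi'/\psi'$, which contradicts \eqref{divE}. So we may write \eqref{Mobius} in two ways:
$$\Phi=\frac\varphi\psi\cdot\frac{\varphi'/\varphi+\Phi_x}{\psi'/\psi+\Phi_x}
=\frac{\varphi'}{\psi'}\cdot\frac{\lambda\varphi/\varphi'+\lambda/\Phi_x}{\lambda\psi/\psi'+\lambda/\Phi_x}.$$
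Each has the form $\Phi=UG_1/G_2$, where $U,G_1,G_2$ are complete Bernstein functions and $\xi_U=1_E$ with $E\in{\cal E}$. Taking arguments gives $\xi-1_E=\xi_{G_1}-\xi_{G_2}$ a.e. Both phases on the right are at most $1$, so
$$\xi_{G_1}+\xi_{G_2}\le2-|\xi-1_E|.$$
For $\lambda\ge1$ we have $k_\lambda\ge0$ and $\int k_\lambda=\log\lambda$. Thus \eqref{exp} gives
$$G_1(\lambda)G_2(\lambda)\le G_1(1)G_2(1)\,\lambda^2e^{-J_E(\lambda)}.$$
In the first factorization $G_1,G_2\ge\Phi_x$, and in the second $G_1,G_2\ge\lambda/\Phi_x$. The lemma follows, with $c(x)$ the smaller of the two values of $(G_1(1)G_2(1))^{-1/2}$. $\Box$

\medskip
By \eqref{divE}, $J_E(\lambda)$ and $J_{E'}(\lambda)$ tend to infinity with $\lambda$. So $\Phi_x$ is unbounded and $\Phi_x(\lambda)/\lambda\to0$. By (K1), $x\in\supp m$ and $m(\{x\})=0$. Finally, \eqref{divE} with $E=(0,\infty)$ gives $\Phi(\lambda)/\lambda\to0$, that is, $m(\{0\})=0$. $\Box$

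\vspace{.3cm}\noindent
{\bf (3.5) Proof of Corollary \ref{regular}}\\
We must check \eqref{div} when $\rho$ is infinite. Since $\Phi$ is unbounded, \eqref{exp} gives $\int\xi(s)(1+s)^{-1}ds=\infty$. This settles case a), where $\eta\ge(1-c)\xi$ for large $s$. For b) we use the following lemma.

\begin{lem}\label{block}
Let $\varepsilon(y)=y\,\operatorname{ess\,inf}_{[y,2y]}w\,/\,\Phi(y)$. With an absolute constant $C$,
$$\frac1y\int_y^{2y}\log\frac1{\eta(s)}\,ds\le\log\frac C{\varepsilon(y)},\qquad\frac1y\int_y^{2y}\eta(s)\,ds\ge\frac{\varepsilon(y)}C.$$
\end{lem}
{\bf Proof:} In the upper half-plane, the real part of $(-i\Phi)^{1/2}$ is harmonic, and lies between $|\Phi|^{1/2}/\sqrt2$ and $|\Phi|^{1/2}$. Being positive, it dominates the Poisson integral of its boundary values. Evaluate at $iy$, where $|\Phi(iy)|\le\sqrt2\,\Phi(y)$, to get
$$\frac1y\int_y^{2y}|\Phi(-s+i0)|^{1/2}ds\le(C\Phi(y))^{1/2}.$$
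Now $\im\Phi(-s+i0)=\pi sw(s)$ a.e. So, a.e.\ on $[y,2y]$,
$$\eta(s)\ge\frac{\sin\pi\xi(s)}\pi=\frac{sw(s)}{|\Phi(-s+i0)|}\ge\frac{\varepsilon(y)\Phi(y)}{|\Phi(-s+i0)|}.$$
Jensen's inequality gives the first assertion, and then the second. $\Box$

\medskip
It remains to show that the numbers $\delta_n=\rho([2^n,2^{n+1}))/\Phi(2^n)$ have an infinite sum. Since $\Phi$ increases and $\Phi(\lambda)/\lambda$ decreases, $\min(1,\lambda2^{-n})\Phi(2^n)\le\Phi(\lambda)$. As $d=0$, \eqref{Phi} gives
$$\Phi(\lambda)\le\rho((0,2^N))+\Phi(\lambda)\sum_{n\ge N}\delta_n$$
for all $N$ and $\lambda$. If the series converged, $\Phi$ would be bounded and $\rho$ would be finite. $\Box$

\section{Brownian representations of the subordinators}
We keep the notation of {\bf (2.3)} and {\bf (3.4)}. The harmonic measure of the slit plane, seen from $\lambda>0$, is
$$\omega_\lambda(ds)=\frac{\sqrt\lambda\;ds}{\pi\sqrt s\,(\lambda+s)}\qquad(s>0).$$
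Fix any $R\ge0$ and put $H(\lambda)=\int_R^\infty\log(1/\eta)\,d\omega_\lambda$.

\begin{theo}\label{ac}
Assume \eqref{div}, and
\begin{equation}\label{HJ}
\liminf_{\lambda\to\infty}H(\lambda)\,e^{-J(\lambda)/2}=0.
\end{equation}
Then $m(dx)=r(x)\,dx$ with $r>0$ a.e.\ on $(0,\infty)$. Consequently, $S$ is the inverse local time of the reflecting diffusion with generator $r(x)^{-1}d^2/dx^2$, and
$$(S_l;\,l\ge0)\stackrel{(law)}{=}\Big(\frac12\int_0^{\tau^*_l}r(B_u)1_{(B_u>0)}\,du;\ l\ge0\Big).$$
\end{theo}

\begin{cor}\label{accor}
The conclusion of Theorem \ref{ac} holds if there is $c>0$ such that
$$\eta(s)\ge\frac c{\log s}\quad\mbox{for almost all large $s$,}$$
or such that
$$s\,w(s)\ge c\,\frac{\Phi(s)}{\log s}\quad\mbox{for almost all large $s$.}$$
\end{cor}

For the L\'evy densities $e^{-\beta y}y^{-1-\alpha}$ of \cite{DY1} we have $sw(s)=(s-\beta)^\alpha/\Gamma(1+\alpha)$ for $s>\beta$. So the second condition holds, including in the Gamma case $\alpha=0$. Both conditions are stable under sums. The second is also stable under adding to $\rho$ an arbitrary measure, possibly singular, whose exponent is $O(\Phi)$ at infinity.

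\medskip\noindent
{\bf Proof of Theorem \ref{ac}:}\\
1) By Theorem \ref{test}, $m$ has full support and no atom. Write $m=r\,dx+m_{\rm sing}$, with $m_{\rm sing}$ singular. For $\lambda>0$ let $\chi=\varphi_\lambda-\Phi(\lambda)\psi_\lambda$. By \eqref{Mobius},
$$\chi(x)=\frac1{\psi'+\psi\Phi_x},\qquad\chi'(x)=-\Phi_x\,\chi(x).$$
Also $\chi(0)=1$, $\chi'(0)=-\Phi$, and $\chi'$ is continuous with $d\chi'=\lambda\chi\,dm$. Fix $b>0$ and put $W=-\Phi/(\chi(b)\chi'(b))$. Differentiating $\log\chi$ and $\log(-\chi')$, we obtain
\begin{equation}\label{W1}
\log W(\lambda)=\int_0^b\Phi_x(\lambda)\,dx+\int_0^b\frac{\lambda}{\Phi_x(\lambda)}\,m(dx).
\end{equation}

\noindent
2) With $\psi,\psi'$ now taken at $b$, we also have
\begin{equation}\label{W2}
W=\frac{\Phi}{\Phi_b}\,(\psi'+\psi\Phi_b)^2=\frac{\Phi}{\Phi_b}\,\psi^2\Big(\frac{\psi'}\psi+\Phi_b\Big)^2 .
\end{equation}
A complete Bernstein function $G\ne0$ has bounded argument in the slit plane. Therefore
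$$\log G(\lambda)=\int\log|G(-s+i0)|\,\omega_\lambda(ds).$$
By Krein's type formula \cite[Chapter 6]{DM}, the function $z\mapsto\psi_{-z^2}(b)$ is of Cartwright class, with exponential type $\int_0^b\sqrt r\,dx$. Its zeros are real, so Nevanlinna's factorization gives
$$\log\psi_\lambda(b)=\sqrt\lambda\int_0^b\sqrt r\,dx+\int\log|\psi_{-s}(b)|\,\omega_\lambda(ds).$$
All these integrals converge absolutely. Applying this to the factors in \eqref{W2}, we find
\begin{equation}\label{W3}
\log W(\lambda)=2\int_0^b\sqrt{\lambda r}\,dx+\int\log|W(-s+i0)|\,\omega_\lambda(ds).
\end{equation}

\noindent
3) On the negative axis, the coefficients in \eqref{Mobius} are real, with determinant $1$. So the boundary values satisfy $\im\Phi_b=|\psi'+\psi\Phi_b|^2\im\Phi$ a.e. By \eqref{W2}, for almost every $s$ with $\eta(s)>0$,
$$|W(-s+i0)|=\frac{|\Phi|}{\im\Phi}\cdot\frac{\im\Phi_b}{|\Phi_b|}\le\frac1{\sin\pi\xi(s)}\le\frac1{\eta(s)}.$$
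The interval $(0,R)$ contributes $O(\lambda^{-1/2})$ to the last integral in \eqref{W3}, because $\omega_\lambda(ds)\le ds/(\pi\sqrt{\lambda s})$. Comparing \eqref{W1} with \eqref{W3}, we get
\begin{equation}\label{sumrule}
\int_0^b\frac{(\Phi_x(\lambda)-\sqrt{\lambda r(x)})^2}{\Phi_x(\lambda)}\,dx+\int_0^b\frac{\lambda\,m_{\rm sing}(dx)}{\Phi_x(\lambda)}\le H(\lambda)+O(\lambda^{-1/2}).
\end{equation}
Restrict the first integral to $\{r=0\}$ and apply Lemma \ref{tail}. This gives
$$\int_0^bc(x)1_{(r(x)=0)}\,dx+\int_0^bc(x)\,m_{\rm sing}(dx)\le\big(H(\lambda)+O(\lambda^{-1/2})\big)e^{-J(\lambda)/2}.$$
By \eqref{HJ} the left side is zero. As $c>0$ and $b$ is arbitrary, $m_{\rm sing}=0$ and $r>0$ a.e. The Brownian representation follows from (K3). $\Box$

\medskip\noindent
{\bf Proof of Corollary \ref{accor}:} In both cases, for large $n$, the mean of $\log(1/\eta)$ over $[2^n,2^{n+1}]$ is at most $\log(Cn)$, and the mean of $\eta$ is at least $1/(Cn)$. In the second case this comes from Lemma \ref{block}. Since $k_\lambda(s)\ge1/(8s)$ for $1\le s\le\lambda$ and $\lambda\ge2$, we obtain $J(2^N)\ge c'\log N$ for large $N$, with $c'>0$. Since $\omega_{2^N}([2^n,2^{n+1}])\le2^{-|n-N|/2}$, we obtain $H(2^N)=O(\log N)$ if $R$ is large enough. So \eqref{div} and \eqref{HJ} hold. $\Box$

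\section{Some complements}
\subsection{A perturbation of the Gamma process}
The standard Gamma process has $\rho(ds)=1_{(s>1)}ds/s$. For $q>1$, consider instead
$$\rho_q=\log q\sum_{n\ge0}\delta_{q^n},\qquad h_q(y)=\log q\sum_{n\ge0}q^ne^{-q^ny},$$
where $h_q$ is the L\'evy density. Comparison with an integral gives
$$\frac{\log q}{q-1}\,\frac{e^{-y}}y\le h_q(y)\le\frac{q\log q}{q-1}\,\frac{e^{-y/q}}y.$$
So the ratio of $h_q$ to the L\'evy density of the Gamma process tends to $1$, uniformly on $(0,1]$, as $q\downarrow1$. By Theorem \ref{main}, this subordinator is the inverse local time of a diffusion. However:

\begin{prop}
It is not the inverse local time of any diffusion reflected at $0$. Every diffusion in natural scale which represents it has a singular speed measure.
\end{prop}
{\bf Proof:} Let $F(z)=\prod_{n\ge1}(1-z/q^n)$. This product vanishes at every atom of $\rho_q$ except $1$, so it is in $L^2(\rho_q)$. Put $v(1)=1$ and
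$$v(q^n)=\frac{F(1)}{(q^n-1)F'(q^n)}\qquad(n\ge1).$$
Since $q^n|F'(q^n)|=\prod_{j=1}^{n-1}(q^j-1)\prod_{j\ge1}(1-q^{-j})$, we have $v\in L^2(\rho_q)$. By construction $v$ is orthogonal to each $F/(s-q^n)$, but not to $F$. By Theorem \ref{exact}, the string has a gap.

Now take any $m_f$ with $f\in{\cal K}$, and $b>0$. The spectrum of this string tied at $0$ is simple and contained in $\{q^n\}$. The zeros of $s\mapsto\psi_{-s}(b)$ are the eigenvalues of the string tied at both $0$ and $b$. By the min-max principle, only $O(\log s)$ of them lie below $s$. So $z\mapsto\psi_{-z^2}(b)$ has zero type. By Krein's formula, $m_f$ has no absolutely continuous part on $(0,b)$. $\Box$

\medskip
Thus both sides of the origin are needed in Theorem \ref{main}, and so are singular speed measures. The example also shows that the exponents of reflecting diffusions are not stable under addition. By Theorem \ref{main}, the sums of two of them are exactly the functions \eqref{Phi} with $\rho$ infinite.

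\subsection{Transition densities on the diagonal}
Let $p_t(x,y)$ denote the transition density of a diffusion with respect to its speed measure.

\begin{prop}
A function $p$ on $(0,\infty)$ is equal to $p_t(0,0)$ for some recurrent diffusion if and only if it is completely monotone and
$$\int_0^1p(t)\,dt<\infty,\qquad\int_1^\infty p(t)\,dt=\infty,\qquad p'(0+)=-\infty.$$
\end{prop}
{\bf Proof:} The Laplace transform of $p_t(0,0)$ is $1/\Phi$ \cite{IMK}. The relation $\int_0^\infty e^{-\lambda t}p(t)dt=1/\Phi(\lambda)$ is a bijection between the completely monotone $p$ which satisfy the two integral conditions and the unbounded functions \eqref{Phi}; see \cite[Chapter 7]{SSV}. If $d=0$, then $\rho$ is infinite, and $p(0+)=\infty$, so $p'(0+)=-\infty$. If $d>0$, then $p(0+)=1/d$ and
$$p'(0+)=\lim_{\lambda\to\infty}\lambda\Big(\frac\lambda{\Phi(\lambda)}-\frac1d\Big)=-\frac{\rho((0,\infty))}{d^2}.$$
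In both cases, $p'(0+)=-\infty$ if and only if $\rho$ is infinite. Now apply Theorem \ref{main}. $\Box$

\subsection{Killed subordinators}\label{killed}
Suppose that $S$ is killed at rate $\kappa>0$, and that its L\'evy measure is infinite and has a completely monotone density. Add the atom $\frac\kappa2\delta_0$ to each measure $f\rho$. Krein's correspondence then gives Radon measures $m_f$ on $[0,\ell)$, with the fixed length $\ell=2/\kappa$. Statements (K2) and (K3) remain valid on $[0,\ell)$, with $B$ killed on leaving $(-\ell,\ell)$. Formula \eqref{Stieltjes} also holds, but now either $x_n\uparrow\ell$, or the string ends with $x_N=\ell$ and $a_{2N+1}=\infty$.

Lemma \ref{insert} and the argument of {\bf (3.2)} apply unchanged to intervals $I$ with closure in $(0,\ell)$. Hence $S$ is the inverse local time at $0$ of a transient diffusion on $(-\ell,\ell)$, which is killed only if it reaches an endpoint, and whose speed measure has no atom except $d\,\delta_0$.

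\end{document}
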